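\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\Omega}
\newcommand{\oom}{\overline{\Omega}}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\sg}{\sigma}
\newcommand{\dt}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ino}{\int_\Omega}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GG}{\mathbb{G}_\infty}
\newcommand{\fbi}{(\mathbf F)_I}
\newcommand{\prl}{(\mathbf P)_\lambda}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

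\begin{document}
\title[The global branch of the plasma problem]{The global branch of the plasma problem\\ on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartolucci, Hu, Jevnikar and Yang continued the branch of positive solutions of the superlinear plasma problem until the boundary density vanishes, for generic domains and $p<\frac N{N-2}$. We do this on every $C^3$ domain and in the optimal range $p<\frac{N+2}{N-2}$, and prove that the current and the energy converge at the end of the branch. If the boundary is analytic or $p$ is an integer, the solutions converge too. Bifurcation points are unavoidable on some domains, but are absent on an open and dense set of domains. Generically the branch also continues as a simple curve through the whole free boundary regime.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction}

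Let $\om\subset\R^N$, $N\ge2$, be a bounded connected open set of class $C^3$, and let $p>1$. A standard model for a plasma confined in a Tokamak \cite{Te,BB} asks, given the current $I>0$, for a constant $\ga$ and a function $v$ such that
$$
-\Delta v=v_+^p\ \text{ in }\om,\qquad v=\ga\ \text{ on }\pa\om,\qquad -\int_{\pa\om}\pa_\nu v=I.\eqno{\fbi}
$$
The free boundary $\om\cap\pa\{v>0\}$ is present exactly when $\ga<0$. After a dilation we may suppose $|\om|=1$. Two exponents are relevant, both equal to $+\infty$ if $N=2$:
$$p_N=\frac N{N-2},\qquad p_S=\frac{N+2}{N-2}.$$
Put $u=v-\ga$ and $q=\frac p{p-1}$. For $\ga\ge0$ the substitution
\begin{equation}\label{change}
\lm=I^{1/q},\qquad \al=I^{-1/p}\ga,\qquad \psi=I^{-1}u
\end{equation}
leads to the dual problem
$$
-\Delta\psi=(\al+\lm\psi)^p,\ \ \psi>0\ \text{ in }\om,\qquad \psi=0\ \text{ on }\pa\om,\qquad \ino(\al+\lm\psi)^p=1,\quad\al\ge0.\eqno{\prl}
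$$
A solution is called \emph{positive} if $\al>0$, and its \emph{energy} is $E=\frac12\ino|\nabla\psi|^2$. For $\lm=0$ the only solution is $(\al,\psi)=(1,G[1])$, where $G$ is the Dirichlet Green operator. Solutions with $\al=0$ correspond to solutions of the Lane--Emden problem
\begin{equation}\label{LE}
-\Delta U=U^p,\quad U>0\ \text{ in }\om,\qquad U=0\ \text{ on }\pa\om.
\end{equation}

Let $\cS$ be the set of pairs $(\ga,u)$ arising from $\fbi$ for some $I>0$, together with $o=(0,0)$, which corresponds to $\lm=0$. A point of $\cS\setminus\{o\}$ is a \emph{bifurcation point} if none of its neighborhoods in $\cS$ is homeomorphic to an open interval. A point of $\cS$ is \emph{nondegenerate} if
$$L=-\Delta-p(\ga+u)_+^{p-1}$$
has trivial Dirichlet kernel. Finally, for $p<p_N$ let
$\lm_0=\frac1p\inf\{\|\nabla w\|_2^2: w\in H^1_0(\om),\ \|w\|_{2p}=1\}$.
Bartolucci and Jevnikar described the first part of the branch.

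\begin{thmA}[\cite{BJ}]
Let $1<p<p_N$. For $0\le\lm<\lm_0$ problem $\prl$ has exactly one solution. These solutions are positive and form a real analytic curve $\mathcal G(\om)$, along which $\al$ decreases and $E$ increases. Every solution with $\al=0$ has $\lm>\lm_0$.
\end{thmA}

Let ${\rm Diff}^m(\om_0)$ be the open set of embeddings in $C^m(\oom_0;\R^N)$. The domains $h(\om_0)$ are always understood up to dilation. Our starting point is the following result of Bartolucci, Hu, Jevnikar and Yang.

\begin{thmB}[\cite{BHJY}]
Let $1<p<p_N$ and let $\om_0$ be of class $C^4$. If $h$ lies outside a meager subset of ${\rm Diff}^4(\om_0)$ and $\om=h(\om_0)$, then $\mathcal G(\om)$ extends to a simple curve of positive solutions along which $\al\to0$ and $\lm\to\lm_\infty\in(\lm_0,\infty)$, while $\psi$ converges along subsequences to solutions with $\al=0$. Moreover, either

$(i)$ the curve is an analytic graph over $\lm$, with $\al$ decreasing and $E$ increasing, or

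$(ii)$ it has local analytic parametrizations and no bifurcation points.
\end{thmB}

In \cite{BHJY} the same is proved for balls and for planar domains that are symmetric and convex in the coordinate directions. Later work \cite{BJWW1,BJWW2,BGJWW} treats uniqueness and monotonicity up to a spectral threshold, and the monotone branch on balls. The range $p_N\le p<p_S$ is listed in \cite{BJWW1} among the open directions. Degree theory \cite{Ra} gives a continuum of solutions on any domain, but neither a curve nor a limit at its end.

Our first result removes the genericity assumption and covers all $p<p_S$.

\begin{theorem}\label{T1}
Let $\om$ be any bounded domain of class $C^3$, $|\om|=1$, and let $1<p<p_S$. There is a continuous curve of positive solutions
$$\GG=\big\{[0,\infty)\ni s\mapsto(\lm(s),\al(s),\psi(s))\big\},$$
starting at $(0,1,G[1])$, with the following properties.
\begin{itemize}
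\item[$(a)$] Near each $s>0$ it has an injective real analytic reparametrization. It is nondegenerate except on a closed discrete set of parameters. Self-intersections and bifurcation points can occur only at these parameters.
\item[$(b)$] As $s\to\infty$, we have $\al(s)\to0$, $\lm(s)\to\lm_\infty\in(0,\infty)$ and $E(s)\to E_\infty\in(0,\infty)$. Every sequence $s_k\to\infty$ has a subsequence along which $\psi(s_k)$ converges in $C^2(\oom)$ to a solution with $\lm=\lm_\infty$ and $\al=0$.
\item[$(c)$] If $p<p_N$, then $\GG$ begins with $\mathcal G(\om)$ and $\lm_\infty>\lm_0$.
\end{itemize}
Erasing the loops of $\GG$ gives a simple, piecewise analytic curve satisfying $(b)$ and $(c)$.
\end{theorem}

We prove more than $(b)$: along \emph{all} sequences of positive solutions with $\al\to0$, the pair $(\lm,E)$ has only finitely many limits (Proposition \ref{finite}). This holds even when \eqref{LE} has continua of solutions. The next theorem gives convergence of $\psi$ itself, again with no assumption on the solutions of \eqref{LE}.

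\begin{theorem}\label{T2}
In Theorem \ref{T1}, suppose that $\pa\om$ is real analytic or that $p$ is an integer. Then $\GG$ has only finitely many degenerate points, and $\psi(s)$ has a limit $\psi_\infty$ in $C^2(\oom)$. For some $\kappa>0$,
$$|\lm(s)-\lm_\infty|+\|\psi(s)-\psi_\infty\|_{C^1(\oom)}=O(\al(s)^\kappa)\qquad\text{as }s\to\infty.$$
\end{theorem}

For generic domains we can also go past $\al=0$, where Theorem B stops and the free boundary appears.

\begin{theorem}\label{T3}
Let $1<p<p_S$, let $\om_0$ be of class $C^m$ with $3\le m<\infty$, and write $\om=h(\om_0)$.
\begin{itemize}
\item[$(a)$] For $h$ in an open and dense subset of ${\rm Diff}^m(\om_0)$, the set $\cS\cap\{\ga\ge0\}$ is a compact one-dimensional $C^1$ manifold with boundary, real analytic where $\ga>0$. The curve $\GG$ is simple, has no bifurcation points, and ends at a nondegenerate solution of \eqref{LE}.
\item[$(b)$] For $h$ outside a meager set, $\GG$ continues across $\ga=0$ to a simple $C^1$ curve in $\cS$ without bifurcation points, along which $\ga\to-\infty$. If $p<p_N$, then $I\to\infty$, so this curve carries every value of the current.
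\item[$(c)$] For $h$ as in $(b)$ and every $M>0$, all but finitely many solutions with $-M\le\ga<0$ satisfy $\nabla v\ne0$ on $\{v=0\}$. For the others, $\{v=0\}$ contains finitely many critical points of $v$, each with invertible Hessian.
\end{itemize}
\end{theorem}

Theorems \ref{T1} and \ref{T3}$(a)$ contain Theorem B. The one feature of that theorem which we obtain only generically, the absence of bifurcation, does fail on some domains.

\begin{theorem}\label{T4}
For every $N\ge2$ and $1<p<p_S$ there is a smooth bounded domain with the following property. Every continuous curve of positive solutions that starts at $(0,1,G[1])$ and has $\al\to0$ passes through a bifurcation point, and $\lm$ is not monotone along it. In particular, both $(i)$ and $(ii)$ of Theorem B fail on this domain.
\end{theorem}

The range of $p$ is optimal as well. If $p\ge p_S$, then \eqref{LE} has no solution on strictly star-shaped domains \cite{Po}, and these form an open set. So Theorem \ref{T1}$(b)$ fails even generically.

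One case remains open. We do not know whether $\psi(s)$ converges when $p$ is not an integer and $\om$ is neither analytic nor generic. Its limit set is connected, so it does converge if \eqref{LE} has at most countably many solutions. By \cite{BCDT,CLPZZ} this covers convex planar domains.

The results apply directly to the nonlinear eigenvalue problem $-\Delta w=\mu(1+w)^p$, $w|_{\pa\om}=0$, through $\mu=\ga^{p-1}$ and $w=u/\ga$. For instance, on every analytic domain the minimal branch continues to a curve along which $\mu\to0$ and $\mu^{1/(p-1)}w$ converges to a single solution of \eqref{LE}.

\medskip
The curve itself is constructed by the analytic continuation method of Dancer \cite{D1} and Buffoni--Toland \cite{BT}. The new difficulty is at its end, where $(\ga+u)^p$ is not analytic in $\ga$. It is still analytic in $u$ at $\ga=0$, a fact exploited by Feireisl and Simondon \cite{FS}. Since $I$ is the variable conjugate to $\ga$, this suffices for a Sard type argument, modelled on Thom's $a_f$ condition, which gives the convergence of $\lm$. For Theorem \ref{T2} we show that the dependence on $\ga$ is \emph{quasianalytic}. The function class we use is adapted from Tougeron \cite{To} and Rolin--Servi--Speissegger \cite{RSS}, and we prove the properties we need. Theorem \ref{T3} uses domain variations as in \cite{ST,He,BHJY}; the additional issue is that $v_+^p$ is not $C^2$ for $p\le2$. The domain in Theorem \ref{T4} is a dumbbell, a classical source of nonuniqueness \cite{Sc,D2}.

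Section \ref{s2} contains a priori bounds and a finite-dimensional reduction. Theorems \ref{T1}--\ref{T4} are then proved in Sections \ref{s3}--\ref{s6}, in this order.

\section{\bf Preliminary results}\label{s2}

Throughout, $1<p<p_S$ and $0<r<\min\{1,p-1\}$. A subscript $0$ on a function space means zero boundary values. Set $X=C^1_0(\oom)$ and
$$F:\R\times X\to X,\qquad F(\ga,u)=u-G[(\ga+u)_+^p].$$
Then $\cS=\{o\}\cup\{F=0,\ u\not\equiv0\}$, and $I=\ino(\ga+u)_+^p$. On $\cS\setminus\{o\}$ we have $u>0$ in $\om$ and $\pa_\nu u<0$ on $\pa\om$. By Schauder estimates the $C^1$ and $C^{2,r}$ topologies agree on $\cS$.

The map $F$ is $C^1$, and it is analytic near solutions with $\ga>0$. The operator $D_uF$ is a compact perturbation of the identity, invertible exactly at nondegenerate points. Since $D_uF(o)$ is the identity, near $o$ the set $\cS$ is a graph over an interval $0\le\ga<\eps$, with $\|u\|_X=O(\ga^p)$. Hence \eqref{change} extends to a homeomorphism between $\cS\cap\{\ga\ge0\}$ and the set of all solutions $(\lm,\al,\psi)$, sending $o$ to $(0,1,G[1])$.

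Let $\Lambda_1=\Lambda_1(\om)$ be the first Dirichlet eigenvalue of $-\Delta$.

\begin{lemma}\label{compact}
On $\cS\setminus\{o\}$ we have $\ga^{p-1}\le\Lambda_1$ if $\ga>0$, and $\|u\|_\infty^{p-1}\ge\Lambda_1$ if $\ga\le0$. For every $M\ge0$ the set $\cS\cap\{\ga\ge-M\}$ is compact. It is bounded in $\R\times C^{2,r}$ uniformly under small $C^3$ perturbations of $\om$.
\end{lemma}

\begin{proof}
We have $-\Delta u\ge\ga^{p-1}u$ in the first case and $-\Delta u\le\|u\|_\infty^{p-1}u$ in the second. Testing with the first eigenfunction gives both inequalities. In particular $\cS$ is closed.

For the bound on $u$ we use the blow-up argument of \cite{GS2}. Suppose that $\ga_k$ is bounded and $m_k=\max u_k=u_k(x_k)\to\infty$, on domains converging in $C^3$. Then a subsequence of $m_k^{-1}u_k(x_k+m_k^{(1-p)/2}y)$ converges to a bounded positive solution of $-\Delta w=w^p$, either in $\R^N$ or in a half-space with zero boundary values. Neither exists for $p<p_S$ \cite{GS1,GS2}. Schauder estimates complete the proof.
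\end{proof}

Fix $(\ga_0,U)\in\cS\setminus\{o\}$ with $\ga_0\ge0$, and let $\phi_1,\dots,\phi_n$ be a basis of the Dirichlet kernel of $L$, where $n\ge0$. The functions $1,\phi_1,\dots,\phi_n$ are linearly independent. So there is $\chi=(\chi_1,\dots,\chi_n)\in C_c^\infty(\om;\R^n)$ with
$$\ino\chi_i=0,\qquad\ino\chi_i\phi_j=\dt_{ij}.$$
For $\xi\in\R^n$ we consider the following system in the unknowns $(u,b)\in X\times\R^n$:
\begin{equation}\label{red}
-\Delta u=(\ga+u)_+^p+b\cdot\chi,\qquad\ino\chi\,(u-U)=\xi.
\end{equation}

\begin{lemma}\label{LS}
For $(\ga,\xi)$ near $(\ga_0,0)$, system \eqref{red} has a unique solution $(u,b)(\ga,\xi)$ near $(U,0)$, and it is $C^1$ in $(\ga,\xi)$. The points of $\cS$ near $(\ga_0,U)$ correspond to the zeros of $b$. Such a point is nondegenerate if and only if $\det\pa_\xi b\ne0$. The functions
$$f(\ga,\xi)=\frac12\ino|\nabla u|^2-\frac1{p+1}\ino(\ga+u)_+^{p+1},\qquad I(\ga,\xi)=\ino(\ga+u)_+^p$$
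satisfy
\begin{equation}\label{conj}
\nabla_\xi f=b,\qquad\pa_\ga b=-\nabla_\xi I.
\end{equation}
If $\ga_0>0$, then $u,b,f,I$ are real analytic. If $\ga_0=0$, their restrictions to $\ga=0$ are real analytic in $\xi$.
\end{lemma}

\begin{proof}
Apply $G$ to the first equation. The linearization in $(u,b)$ is Fredholm of index zero. If $Lw=c\cdot\chi$ and $\ino\chi w=0$, testing with $\phi_j$ gives $c=0$, and then $w=0$. So the implicit function theorem applies. At a zero of $b$, the map $\pa_\xi u$ identifies $\ker\pa_\xi b$ with $\ker L$.

Differentiating the constraint gives $\ino\chi_i\pa_{\xi_j}u=\dt_{ij}$ and $\ino\chi_i\pa_\ga u=0$. Hence $\nabla_\xi f=b$ and $\pa_\ga f=-I$. Both are $C^1$, so $f\in C^2$, and \eqref{conj} follows.

Analyticity is clear if $\ga_0>0$. If $\ga_0=0$, Hopf's lemma gives $\|w/U\|_\infty\le C\|w\|_X$. Thus $w\mapsto(U+w)^p=U^p\sum_k\binom pk(w/U)^k$ is analytic from a neighborhood of $0\in X$ into $C(\oom)$, and the analytic implicit function theorem applies at $\ga=0$.
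\end{proof}

\section{\bf The branch on an arbitrary domain}\label{s3}

Let $\mathcal R$ be the set of nondegenerate points of $\cS$ with $\ga>0$, and put $\mathcal C=\overline{\mathcal R}\cap\{\ga>0\}$. The following description is the basis of the method of \cite{D1,BT}.

\begin{lemma}\label{arcs}
Near each $z\in\mathcal C$, the set $\mathcal C$ is a union of finitely many arcs, which meet only at $z$ and lie in $\mathcal R\cup\{z\}$. Each is the image of an injective real analytic map on $(-1,1)$ sending $0$ to $z$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{LS} at $z$, and decompose the germ of the complex zero set of $b$ into its finitely many irreducible components. Those contained in $\{\det\pa_\xi b=0\}$ do not meet $\mathcal R$. The others have dimension one, by the implicit function theorem. So they meet $\{\det\pa_\xi b=0\}$ and each other at most at $z$, and each has an injective holomorphic (Puiseux) parametrization by a disc.

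If the real points of such a component accumulate at $z$, the component equals its complex conjugate. Conjugation then lifts to an antiholomorphic involution near the center of the disc, which is $t\mapsto\bar t$ in a suitable coordinate. The real points of the component are therefore the images of the real $t$.
\end{proof}

To control the end of the branch we use two classical facts.
\begin{itemize}
\item A real analytic function takes finitely many values on the critical points lying in a compact set \cite{SS}.
\item Let $f\not\equiv0$ be real analytic on an open ball $B$. There are a real analytic manifold $\widetilde B$ and a proper surjective analytic map $\pi:\widetilde B\to B$ such that, in suitable local coordinates, $f\circ\pi$ is a monomial times a nonvanishing function. This is Hironaka's theorem; see \cite[Section 4]{BM}.
\end{itemize}

\begin{lemma}\label{sard}
Let $f,g$ be real analytic on an open ball $B\subset\R^n$, and let $B'\subset B$ be compact. Let $W$ be the set of $\xi\in B'$ for which there are $\xi_k\to\xi$ and $t_k\to\infty$ with $t_k\nabla f(\xi_k)\to\nabla g(\xi)$. Then $f(W)$ and $g(W)$ are finite.
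\end{lemma}

\begin{proof}
Since $\nabla f=0$ on $W$, the set $f(W)$ is finite. After subtracting a constant from $f$, it suffices to consider $W\cap\{f=0\}$. If $f\equiv0$, then $W$ consists of critical points of $g$ and we are done. Otherwise take $\pi$ as above, and set $\tilde f=f\circ\pi$, $\tilde g=g\circ\pi$. Cover $\pi^{-1}(B')$ by finitely many compact sets, each contained in one of the coordinate charts.

Let $\xi\in W$ with $f(\xi)=0$. Along a subsequence, the $\xi_k$ have preimages $y^k$ converging to a point $y^*$ of one of these compact sets. Then
\begin{equation}\label{lift}
t_k\,d\tilde f(y^k)\to d\tilde g(y^*).
\end{equation}
Let $A=\{l:y^*_l=0\}$. Near $y^*$ we can write $\tilde f=\omega\prod_{l\in A}y_l^{a_l}$ with $\omega(y^*)\ne0$. Since $\tilde f(y^*)=0$, some $i\in A$ has $a_i>0$. For $j\notin A$, the vector field
$$\pa_j-\frac{y_i\,\pa_j\omega}{a_i\omega+y_i\pa_i\omega}\,\pa_i$$
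is continuous near $y^*$, annihilates $\tilde f$, and equals $\pa_j$ at $y^*$. So \eqref{lift} gives $\pa_j\tilde g(y^*)=0$.

Thus $y^*$ is a critical point of the restriction of $\tilde g$ to $\{y_l=0,\ l\in A\}$. There are finitely many charts and finitely many sets $A$. Hence $g(\xi)=\tilde g(y^*)$ belongs to a fixed finite set.
\end{proof}

\begin{proposition}\label{finite}
Let $\mathcal U$ be the set of solutions $U$ of \eqref{LE} such that $(0,U)$ is a limit of points of $\cS$ with $\ga>0$. Then $\ino U^p$ and $\ino|\nabla U|^2$ take finitely many values on $\mathcal U$. The same is therefore true of $\lm$ and $E$.
\end{proposition}

\begin{proof}
By Lemma \ref{compact} it suffices to argue near one solution of \eqref{LE}, where Lemma \ref{LS} applies. If $n=0$, that solution is isolated. Otherwise suppose that $b(\ga_k,\xi_k)=0$, $\ga_k\to0^+$ and $\xi_k\to\xi$. By \eqref{conj},
$$\frac1{\ga_k}\nabla_\xi f(0,\xi_k)=\frac{b(0,\xi_k)-b(\ga_k,\xi_k)}{\ga_k}=\frac1{\ga_k}\int_0^{\ga_k}\nabla_\xi I(t,\xi_k)\,dt\longrightarrow\nabla_\xi I(0,\xi).$$
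Apply Lemma \ref{sard} to the analytic functions $f(0,\cdot)$ and $I(0,\cdot)$. At a solution $U$ of \eqref{LE}, their values are $(\frac12-\frac1{p+1})\ino|\nabla U|^2$ and $\ino U^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{arcs}, the set $\mathcal C\setminus\mathcal R$ is closed and discrete in $\mathcal C$. Replace each of its points by one copy for each arc through it, and add $o$. This gives a one-dimensional manifold whose only boundary point is $o$, with a proper projection onto $\mathcal C\cup\{o\}$. The component of $o$ is homeomorphic to $[0,\infty)$. Let $z(s)=(\ga(s),u(s))$ be its projection, and define $\GG$ by \eqref{change}. Lemma \ref{arcs} and the implicit function theorem give $(a)$.

By Lemma \ref{compact}, the limit set of $z(s)$ as $s\to\infty$ is nonempty, compact and connected. By properness it does not meet $\mathcal C\cup\{o\}$, so it lies in $\{0\}\times\mathcal U$. The continuous functions $\lm$ and $E$ take finitely many values on it, by Proposition \ref{finite}. Hence they are constant there, which proves $(b)$.

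Let $p<p_N$. Theorem A gives $\lm_\infty>\lm_0$. By uniqueness, $\lm(s)$ is locally injective, hence increasing, until it reaches $\lm_0$. This proves $(c)$.

Finally, each point is visited finitely often. Follow the curve and, on reaching a multiple point, resume from the last visit to it. Since the exceptional parameters form a closed discrete set, this gives the required simple curve.
\end{proof}

\section{\bf Convergence at the end of the branch}\label{s4}

We first introduce a class of functions of $(\ga,\xi)$ whose zero sets behave like analytic sets. We then show that the map $b$ of Lemma \ref{LS} belongs to it.

\subsection{A quasianalytic class}
Let $S_\rho=\{\ga\in\C:0<|\ga|<\rho,\ |\arg\ga|<2\pi/3\}$, and let $\mathbb E$ be a complex Banach space. We say that the germ of a holomorphic map $g:S_\rho\to\mathbb E$ belongs to $\cQ(\mathbb E)$ if the following holds. There are constants $c,C>0$, a set $A\subset[0,\infty)$ with no finite accumulation point, and series $g_K=\sum_{a\in A}g_{K,a}\ga^a$, such that for all integers $K\ge1$
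\begin{equation}\label{Q}
\sum_{a\in A}\|g_{K,a}\|\Big(\frac cK\Big)^a\le C,\qquad\|g(\ga)-g_K(\ga)\|\le C\Big(\frac{K|\ga|}c\Big)^K\quad\text{on }S_{c/K}.
\end{equation}
These conditions persist when $c$ is decreased, so we take $c\le1$. For $a<K$ the coefficient $g_{K,a}$ does not depend on $K$, and we call it $\hat g_a$. In particular $g$ has a limit $g(0)$, and $g(\ga)=g(0)+O(|\ga|^a)$ for some $a>0$.

\begin{lemma}\label{quasi}
Let $g\in\cQ(\mathbb E)$.

$(1)$ If $H$ is holomorphic near $g(0)$ with values in a Banach space $\mathbb E'$, then $H\circ g\in\cQ(\mathbb E')$.

$(2)$ If $g\not\equiv0$, then $g=\ga^{a_0}\tilde g$ with $a_0\ge0$, $\tilde g\in\cQ(\mathbb E)$ and $\tilde g(0)\ne0$.
\end{lemma}

\begin{proof}
$(1)$ For some $R>0$, the $l$-linear Taylor coefficients of $H$ at $g(0)$ have norms at most $CR^{-l}$. The positive elements of $A$ are bounded away from $0$. So, after decreasing $c$, we have $\sum_{a>0}\|g_{K,a}\|(c/K)^a\le R/2$ for all $K$, and $\|g-g(0)\|\le R/2$ on $S_c$. Substitute $g_K$ in the Taylor series of $H$. The resulting series has exponents in the semigroup generated by $A\cup\{0\}$ and satisfies the first condition in \eqref{Q}. The second holds because $H$ is Lipschitz on the ball of radius $R/2$.

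$(2)$ Suppose that all $\hat g_a$ vanish. Then \eqref{Q} gives $\|g\|\le2C(K|\ga|/c)^K$ on $S_{c/K}$. Taking $K=\lfloor c/(2|\ga|)\rfloor$, we find $\|g\|\le C'\exp(-c''/|\ga|)$ on a sector of opening larger than $\pi$. By the Phragm\'en--Lindel\"of principle (Watson's lemma), $g\equiv0$.

So let $a_0$ be the least exponent with $\hat g_{a_0}\ne0$. Fix an integer $m>a_0$, and put
$$\tilde g=\ga^{-a_0}g,\qquad\tilde g_K=\sum_{a_0\le a<K+a_0}\hat g_a\ga^{a-a_0},\qquad c'=\frac c{2(m+1)}.$$
By \eqref{Q}, $\sum_{a<j}\|\hat g_a\|\le C(j/c)^j$ for all $j\ge1$. For $m<j\le K+m$ it follows that
$$\sum_{j-1\le a<j}\|\hat g_a\|(c'/K)^{a-a_0}\le C(j/c)^j(c'/K)^{j-1-m}\le C(j/c)^{m+1}2^{m+1-j}.$$
This is summable in $j$, and the terms with $a<m$ are uniformly bounded. So the first condition holds with $c'$. On $S_{c'/K}$, the estimates \eqref{Q} at order $K+m$ give
$$\|\tilde g-\tilde g_K\|\le2C|\ga|^{-a_0}\Big(\frac{(K+m)|\ga|}c\Big)^{K+a_0}\le2C\Big(\frac{K+m}c\Big)^{a_0}2^{-K}\Big(\frac{K|\ga|}{c'}\Big)^K,$$
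which yields the second condition.
\end{proof}

Let $\cQ_n$ be the set of germs $g(\ga,\xi)$ that belong to $\cQ(H^\infty(D))$ for some polydisc $D$ centered at $0\in\C^n$. Here $H^\infty(D)$ is the space of bounded holomorphic functions on $D$, and $\cQ_0=\cQ(\C)$. The class $\cQ_n$ contains all holomorphic germs at $(0,0)$. By Lemma \ref{quasi}$(1)$ it is a ring, stable under $\pa_{\xi_j}$ and under linear changes of $\xi$. By Lemma \ref{quasi}$(2)$, a nonzero element of $\cQ_0$ has no zeros in $S_\rho$ for small $\rho$.

Weierstrass division holds in $\cQ_n$: if $g(0,0,\dots,0,\xi_n)$ vanishes to finite order $d$ at $\xi_n=0$, then every $k\in\cQ_n$ can be written as
$$k=gk_1+k_2,\qquad k_1\in\cQ_n,\quad k_2\in\cQ_{n-1}[\xi_n],\quad\deg k_2<d.$$
Indeed, the classical Cauchy integral formulas give the quotient and remainder, on a fixed smaller polydisc, as holomorphic functions of the divisor and dividend near $(g(0,\cdot),k(0,\cdot))\in H^\infty(D)^2$. Lemma \ref{quasi}$(1)$ then applies.

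\begin{lemma}\label{prime}
Let $\fp\subset\cQ_n$ be a prime ideal containing no power $\ga^a$, and let $\mathbb K$ be the fraction field of $\cQ_n/\fp$. Then either $\cQ_n/\fp$ is a finitely generated $\cQ_0$-module, or there is $\theta\in\mathbb K^n\setminus\{0\}$ such that $\theta\cdot\nabla_\xi g=0$ in $\mathbb K$ for all $g\in\fp$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $n\ge1$. If $\fp=0$, any $\theta\ne0$ works. Otherwise, by Lemma \ref{quasi}$(2)$ and primality, $\fp$ contains some $g$ with $g(0,\cdot)\not\equiv0$. After a linear change of $\xi$, it has finite order $d$ in $\xi_n$. Dividing $\xi_n^d$ by $g$ gives a monic polynomial $P\in\fp\cap\cQ_{n-1}[\xi_n]$. Division by $P$ shows that $\cQ_n/\fp$ is a finitely generated module over $\cQ_{n-1}/\fp'$, where $\fp'=\fp\cap\cQ_{n-1}$. So the first alternative for $\fp'$ implies the first alternative for $\fp$.

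Suppose that the second alternative holds for $\fp'$, with a vector $\theta'$. Among the polynomials in $\fp\cap\cQ_{n-1}[\xi_n]$ with leading coefficient outside $\fp'$, choose $Q$ of least degree. Call its leading coefficient $\ell$. Then $\deg Q\ge1$, and every polynomial in $\fp$ of lower degree has all its coefficients in $\fp'$. Hence $\pa_{\xi_n}Q\notin\fp$, and we can choose $\theta=(\theta',\theta_n)$ with $\theta\cdot\nabla_\xi Q=0$ in $\mathbb K$.

Let $k\in\fp$, and write $k=Pk_1+k_2$ with a polynomial $k_2\in\fp$. For large $j$, divide the polynomials $\ell^jP$ and $\ell^jk_2$ by $Q$. The remainders have coefficients in $\fp'$. So $\ell^jk$ lies in the ideal generated by $Q$ and $\fp'$. By the Leibniz rule, $\ell^j\,\theta\cdot\nabla_\xi k=0$ in $\mathbb K$, and $\ell\ne0$ in $\mathbb K$.
\end{proof}

\subsection{The reduced equation is quasianalytic}

\begin{proposition}\label{bQ}
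Assume that $\pa\om$ is real analytic or that $p$ is an integer. Let $U$ solve \eqref{LE}, and let $b$ be given by Lemma \ref{LS} at $(0,U)$. Then, for $\ga\ge0$, the components of $b$ are restrictions of elements of $\cQ_n$.
\end{proposition}

\begin{proof}
If $p$ is an integer, replace $(\ga+u)_+^p$ by $(\ga+u)^p$ in \eqref{red}. This changes nothing for $\ga\ge0$ and makes $b$ analytic at $(0,0)$.

Now let $\Sigma=\pa\om$ be analytic. The idea is to regard $\Sigma$, up to an exponentially small error, as the level set $\{v=\ga\}$ of a solution that vanishes on a nearby hypersurface.

\smallskip
\noindent{\bf Step 1: complex $\ga$ and moving boundaries.}
Let $\iota:\Sigma\to\R^N$ be the inclusion. Fix a real bounded linear extension operator $\mathcal E:C^{2,r}(\Sigma)\to C^{2,r}(\oom)$ whose values vanish near ${\rm supp}\,\chi$. For $e\in C^{2,r}(\Sigma;\C^N)$ near $\iota$, set $H_e={\rm id}+\mathcal E(e-\iota)$. Let $\Delta_e$ be the pull-back of $\Delta$ by $H_e$. Its coefficients are rational in $DH_e$ and $D^2H_e$, so it is defined for complex $e$ and is holomorphic in $e$. Consider
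\begin{equation}\label{rede}
-\Delta_eu=(\ga+u)^p+b\cdot\chi,\qquad\ino\chi\,(u-U)=\xi,\qquad u\in C^{2,r}_0(\oom;\C).
\end{equation}

For $u$ near $U$ we have $|u-U|\le U/2$, so $|\arg u|\le\pi/6$. If $\ga\in S_\rho\cup\{0\}$, then $\ga+u$ is nonzero in $\om$ and $|\arg(\ga+u)|<2\pi/3$. On bounded parts of this sector, $z^{p-1}$ is H\"older continuous with exponent $\min\{1,p-1\}>r$. By interpolation, $(\ga+u)^{p-1}$ and $(\ga+u)^p$ depend continuously on $(\ga,u)$ in $C^r(\oom)$, including at $\ga=0$. They are holomorphic in $u$, and also in $\ga$ for $\ga\ne0$.

The implicit function theorem, with $\ga$ as a continuous parameter, gives a locally unique solution $(u,b)(\ga,e,\xi)$ of \eqref{rede} for small $\ga\in S_\rho\cup\{0\}$, $e-\iota$ and $\xi\in\C^n$. It is bounded, continuous, holomorphic in $(e,\xi)$, and jointly holomorphic for $\ga\ne0$. The map $b(\ga,\iota,\xi)$ extends that of Lemma \ref{LS}.

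For real data, $v=\ga+u\circ H_e^{-1}$ satisfies
$$-\Delta v=v^p+b\cdot\chi\ \text{ in }\om_e=H_e(\om),\qquad v=\ga\ \text{ on }e(\Sigma),\qquad\int\chi\,(v-U)=\xi,$$
where we used $\int\chi=0$. If all data are small enough, local uniqueness has the following consequence.
\begin{itemize}
\item[(R)] If $\om_{\tilde e}\subset\om_e$ and $v\equiv\tilde\ga\ge0$ on $\tilde e(\Sigma)$, then the solution with data $(\tilde\ga,\tilde e,\xi)$ is the restriction of $v$, and $b(\tilde\ga,\tilde e,\xi)=b(\ga,e,\xi)$.
\end{itemize}
Indeed, $T=H_e^{-1}\circ H_{\tilde e}$ is $C^{2,r}$-close to the identity. Since $U\in C^3(\oom)$, the function $u\circ T-U=(u-U)\circ T+(U\circ T-U)$ is small in $C^{2,r}$.

\smallskip
\noindent{\bf Step 2: analytic boundary data.}
We use the parameter trick (cf.\ \cite{An}). Let $\Pi$ be the nearest point projection onto $\Sigma$. For small $z\in\R^N$, the map $T_z(y)=\Pi(y+z)$ is a diffeomorphism of $\Sigma$, and it extends holomorphically in $z$. Fix a small $\sg_0>0$. For $k=0,1,2$ and $0<\sg\le\sg_0$, let $\cA^k_\sg$ be the space of functions $\vp:\Sigma\to\C$ for which $z\mapsto\vp\circ T_z$ extends to a bounded holomorphic map
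$$\{z\in\C^N:\max_j|z_j|<\sg\}\to C^{k,r}(\Sigma).$$
With the supremum norm $\|\cdot\|_{k,\sg}$ it is a Banach algebra, stable under complex conjugation. The tangential gradient $\nabla_\Sigma(\vp\circ T_z)$ is the tangential part of $\nabla_z(\vp\circ T_z)$. Cauchy's estimate and the chain rule therefore give, respectively,
\begin{equation}\label{cauchy}
\|\vp\|_{k+1,\sg-\dt}\le\frac C\dt\|\vp\|_{k,\sg},\qquad\|\nabla_\Sigma\vp\|_{k,\sg}\le C\|\vp\|_{k+1,\sg}\qquad(k=0,1).
\end{equation}

Put $e_\vp=\iota-\vp\nu$ and $\mathcal N(e,\xi)=(DH_e)^{-T}\nabla u(0,e,\xi)|_\Sigma$. The map $\mathcal N$ is holomorphic with values in $C^{1,r}(\Sigma;\C^N)$, and it equals $(\nabla v)\circ e$ for real data. By (R),
$$\mathcal N(e_\vp,\xi)\circ T_z=\mathcal N(e_\vp\circ T_z,\xi)$$
for real $z,\vp,\xi$. By the identity theorem the same holds for complex $\vp,\xi$. If $\vp$ is small in $\cA^2_\sg$, the right-hand side extends holomorphically in $z$ and stays close to $\nabla U|_\Sigma$. Consequently
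$$\mathcal D(\vp,\xi)=-\frac1{\nu\cdot\mathcal N(e_\vp,\xi)}$$
is a bounded holomorphic map from a ball about $0$ in $\cA^2_\sg\times\C^n$ into $\cA^1_\sg$. The radius and the bound do not depend on $\sg$. We set $Y_0=\mathcal D(0,0)=1/|\nabla U|>0$.

\smallskip
\noindent{\bf Step 3: the level sets.}
In the coordinates $x=y-d\,\nu(y)$ we have $\Delta=\pa_d^2+a(y,d)\pa_d+\Delta^{(d)}$. Here $a$ is analytic, and $\Delta^{(d)}$ is the Laplacian of a metric $\langle\cdot,\cdot\rangle_d$ on $\Sigma$ which is analytic in $(y,d)$. As in \cite{KN}, write the level set $\{v=t\}$ as $d=Z(y,t)$. With $Y=Z_t>0$, the equation $-\Delta v=v^p$ is equivalent to
\begin{equation}\label{hodo}
Z_t=Y,\qquad Y_t=\frac{t^pY^3+2Y\langle\nabla Z,\nabla Y\rangle_d+Y^2(a-\Delta^{(d)}Z)}{1+\langle\nabla Z,\nabla Z\rangle_d},
\end{equation}
with the coefficients evaluated at $d=Z$. Denote the right-hand side of this system by $\mathcal V(t^p,Z,Y)$. We put $t=\ga\zeta$, treat $\tau=\ga^p$ as an independent complex parameter, and study
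\begin{equation}\label{CK}
\pa_\zeta(Z,Y)=\ga\,\mathcal V(\tau\zeta^p,Z,Y)\quad(0\le\zeta\le1),\qquad(Z,Y)|_{\zeta=0}=(\vp,\mathcal D(\vp,\xi)).
\end{equation}

Fix a small $R>0$, and let $\mathcal B_\sg$ be the ball of radius $R$ about $(0,Y_0)$ in $\mathbb E_\sg=\cA^2_\sg\times\cA^1_\sg$. For $|\tau|<1$, the map $\mathcal V$ is holomorphic and uniformly bounded from the ball of radius $2R$ into $\cA^1_\sg\times\cA^0_\sg$. By \eqref{cauchy}, as a map $\mathcal B_\sg\to\mathbb E_{\sg-\dt}$ it is bounded by $C/\dt$ and Lipschitz with constant $C/\dt$. It is also continuous in $\zeta$.

These are the hypotheses of the abstract Cauchy--Kovalevskaya theorem of Nirenberg and Nishida \cite{Ni}. For such a vector field and an initial value within $R/2$ of the center of $\mathcal B_\sg$, that theorem gives a unique solution, which lies in $\mathcal B_{\sg-\dt}$ for times up to $c\dt$. The solution is the uniform limit of the successive approximations, and $c$ depends only on the constants above.

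Hence there are $\eta,c>0$, independent of $\sg\in[\sg_0/2,\sg_0]$ and $\dt\in(0,\sg)$, such that \eqref{CK} has a solution with values in $\mathcal B_{\sg-\dt/2}$ whenever
$$|\ga|<c\dt,\qquad|\tau|<1,\qquad\|\vp\|_{2,\sg}<2\eta,\qquad\max_j|\xi_j|<\eta.$$
This solution is holomorphic in $(\ga,\tau,\vp,\xi)$, because the approximations are. Set $\mathcal T(\ga,\tau,\vp,\xi)=\int_0^1Y\,d\zeta$, so that $Z|_{\zeta=1}=\vp+\ga\mathcal T$. By \eqref{cauchy} and Cauchy's estimate in $\vp$,
\begin{equation}\label{Test}
\|\mathcal T(\vp)\|_{2,\sg-\dt}\le\frac C\dt,\qquad\|\mathcal T(\vp)-\mathcal T(\tilde\vp)\|_{2,\sg-\dt}\le\frac C\dt\|\vp-\tilde\vp\|_{2,\sg}
\end{equation}
if $\|\vp\|_{2,\sg},\|\tilde\vp\|_{2,\sg}<\eta$. We claim that
\begin{equation}\label{inv}
b\big(\ga,e_{\vp+\ga\mathcal T(\ga,\ga^p,\vp,\xi)},\xi\big)=b(0,e_\vp,\xi)\qquad\text{for }\ga\in S_{c\dt}.
\end{equation}

Both sides are holomorphic, so it suffices to take $\ga>0$ and real $\vp,\xi$. Then $Z$ is a real $C^2$ solution of \eqref{hodo} for $0\le t\le\ga$, and $Z_t>0$ because $R$ is small. It defines a $C^2$ solution $\tilde v$ of $-\Delta\tilde v=\tilde v^p$ in the layer $\vp\le d\le\vp+\ga\mathcal T$, where $\chi$ vanishes. Let $v$ be the solution of Step 1 with data $(0,e_\vp,\xi)$. By the definition of $\mathcal D$, the functions $v$ and $\tilde v$ have the same Cauchy data on $e_\vp(\Sigma)$. Their difference solves a linear equation with bounded potential, so $v=\tilde v$ in the layer by unique continuation. Thus $v=\ga$ on $d=\vp+\ga\mathcal T$, and (R) gives \eqref{inv}.

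\smallskip
\noindent{\bf Step 4: iteration.}
We cannot solve $\vp+\ga\mathcal T=0$ by contraction, because of the loss in \eqref{Test}. As in Neishtadt's averaging method \cite{Ne}, we iterate only finitely many times. Given $K\ge1$, put $\dt=\sg_0/(2K+2)$, $\sg_j=\sg_0-j\dt$, and
$$\vp_0=0,\qquad\vp_{j+1}=-\ga\,\mathcal T(\ga,\tau,\vp_j,\xi)\qquad(0\le j\le K).$$
By \eqref{Test} there is $c_1\in(0,1)$, independent of $K$, such that for $|\ga|<c_1/K$ these functions are well defined and
$$\|\vp_j\|_{2,\sg_j}<\eta,\qquad\|\vp_{j+1}-\vp_j\|_{2,\sg_{j+1}}\le(C|\ga|/\dt)^{j+1}\le(K|\ga|/c_1)^{j+1}.$$

The function $B_K(\ga,\tau,\xi)=b(0,e_{\vp_K},\xi)$ is holomorphic for $|\ga|<c_1/K$, $|\tau|<1$, $\max_j|\xi_j|<\eta$, with a bound independent of $K$. Its coefficient of $\ga^i\tau^j$ is therefore at most $C(K/c_1)^i$. So $B_K(\ga,\ga^p,\xi)$ satisfies the first condition in \eqref{Q}, with $c=c_1/2$ and $A=\{i+jp:i,j=0,1,2,\dots\}$. By \eqref{inv},
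$$B_K(\ga,\ga^p,\xi)=b(\ga,e_{\vp_K-\vp_{K+1}},\xi).$$
Cauchy's estimate shows that $b$ is uniformly Lipschitz in $e$. Hence
$$|b(\ga,\iota,\xi)-B_K(\ga,\ga^p,\xi)|\le C(K|\ga|/c_1)^K\quad\text{on }S_{c_1/K},$$
which is the second condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $(0,U)$ be a limit point of $z(s)$, and use Lemma \ref{LS} there. If $n=0$, the result follows from the implicit function theorem. For $n\ge1$ we claim that there is $\kappa\in(0,1)$ such that
\begin{equation}\label{claim}
\text{every point of $\mathcal C$ close to $(0,U)$ is nondegenerate and satisfies }|\xi|\le\ga^\kappa.
\end{equation}

Suppose not. Then there are points $z_k=(\ga_k,\xi_k)\to0$ of $\mathcal C$, each of which is degenerate or has $|\xi_k|>\ga_k^{1/k}$. Choose an arc $\Gamma_k$ through $z_k$ as in Lemma \ref{arcs}. Fix a nonprincipal ultrafilter on $\mathbb N$, to which ``almost all $k$'' will refer. Define
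$$\fp=\{g\in\cQ_n:\ g\text{ vanishes on $\Gamma_k$ near $z_k$ for almost all }k\}.$$
The arcs are analytic, so $\fp$ is a prime ideal. It contains the components of $b$, by Proposition \ref{bQ}. It contains neither a power of $\ga$ nor $J=\det\pa_\xi b$. Thus $\pa_\xi b$ is invertible over $\mathbb K$, which rules out the second alternative of Lemma \ref{prime}. Every element of $\cQ_n/\fp$ is therefore integral over $\cQ_0$.

A monic equation of least degree for $J$ has a nonzero constant term in $\cQ_0$. This term does not vanish at $\ga_k$ for large $k$, so $J(z_k)\ne0$ for almost all $k$.

Each coordinate $\xi_i$ also satisfies a monic equation over $\cQ_0$, say of degree $d$. Let $P_0$ be the polynomial obtained by setting $\ga=0$ in its coefficients. For some $a>0$ and almost all $k$ we get
$$c|\xi_{k,i}|^d\le|P_0(\xi_{k,i})|\le C\ga_k^a.$$
Together these two conclusions contradict the choice of $z_k$. This proves \eqref{claim}.

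By \eqref{claim}, the point $(0,U)$ is isolated in the connected limit set of $z(s)$. Hence $z(s)\to(0,U)$, and $z(s)$ is nondegenerate for large $s$. Moreover $\|u(s)-U\|_X\le C(\ga+|\xi|)\le C\ga^\kappa$. The stated rate follows from \eqref{change}, since $I$ is $C^1$ and positive near $(0,U)$.
\end{proof}

\section{\bf Generic properties and the free boundary regime}\label{s5}

We use the following transversality theorem \cite{He}. Let $\Phi(x;h)$ be a $C^k$ map, $k\ge1$, between open subsets of separable Banach spaces. Suppose that at each zero $D_x\Phi$ is Fredholm of index less than $k$ and $D_{(x,h)}\Phi$ is onto. Then $0$ is a regular value of $\Phi(\cdot\,;h)$ for all $h$ outside a meager set.

Pull the problem on $h(\om_0)$ back to $\om_0$. This gives
$$F_h(\ga,u)=u-G_h[(\ga+u)_+^p],\qquad u\in X=C^1_0(\oom_0),$$
where $G_h$ is the pulled-back Green operator. By Schauder theory, $G_h:C^r\to C^{2,r}_0$ depends smoothly on $h$. The map $v\mapsto v_+^p$ is $C^1$ from $C^1$ to $C^r$. So $F_h$ is $C^1$ in all its variables, both on $X$ and on $C^2_0(\oom_0)$. Since it has index one in $(\ga,u)$, we need one more derivative. We obtain it on the open set
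$$\mathcal O=\{(\ga,u)\in\R\times X:\ u\not\equiv0,\ \ |\ga+u|+|\nabla u|>0\text{ on }\oom_0\},$$
which contains every point of $\cS\setminus\{o\}$ with $\ga\ge0$.

\begin{lemma}\label{C2}
The map $(\ga,u,h)\mapsto F_h(\ga,u)$ is $C^2$ from $\mathcal O\times{\rm Diff}^m(\om_0)$ to $X$.
\end{lemma}

\begin{proof}
Let $\mathbb M$ be the Morrey space with norm $\sup_{B_\rho}\rho^{1-N-r}\int_{B_\rho\cap\om_0}|g|$. By Morrey's estimate, the Newtonian potential of $g\in\mathbb M$ is $C^{1,r}$. So $g$ is the divergence of a $C^r$ field that depends linearly and boundedly on $g$. Writing the pulled-back Laplacian in divergence form and using \cite[Theorem 8.34]{GT}, we see that $G_h:\mathbb M\to X$ is bounded and smooth in $h$.

It remains to show that $v\mapsto v_+^p\in\mathbb M$ is $C^2$, where $v=\ga+u$. Locally uniformly on $\mathcal O$,
$$\big|\{|v|<t\}\cap B_\rho\big|\le C\min\{t\rho^{N-1},\rho^N\}\le Ct^{1-r}\rho^{N-1+r}.$$
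Summing over dyadic values of $|v|$ gives
$$\big\||v|^{p-2}\mathbf 1_{\{0<|v|<t\}}\big\|_{\mathbb M}\le Ct^{p-1-r}\to0\qquad(t\to0).$$
Let $\beta$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. The smooth maps $v\mapsto v_+^p\beta(v/t)$ then converge as $t\to0$, locally uniformly and together with their first two derivatives. Their limit is $v\mapsto v_+^p$.
\end{proof}

\begin{lemma}\label{onto}
Let $F_h(\ga,u)=0$ with $u\not\equiv0$, and let $x\in\om_0$. The derivative of
$(u,h)\mapsto(F_h(\ga,u),u(x),\nabla u(x))$ is onto, whether we work in $X$ or in $C^2_0$.
\end{lemma}

\begin{proof}
Taking $\om=h(\om_0)$ as the reference domain, we may assume $h={\rm id}$. Fix $t>N$; then $u\in W^{3,t}(\om)$. Under a variation $V$ of $h$, the pulled-back Laplacian of $u$ changes by $V\cdot\nabla\Delta u-\Delta(V\cdot\nabla u)$. So the derivative of $F_h$ in the direction $(w,V)$ is $G[L(w-V\cdot\nabla u)]$. Since $L\nabla u=0$, we have $L(V\cdot\nabla u)\in C^r(\oom)$.

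Consider the map
$$(w,V)\mapsto\big(L(w-V\cdot\nabla u),\,w(x),\,\nabla w(x)\big)\in L^t(\om)\times\R\times\R^N,$$
for $w\in W^{2,t}\cap W^{1,t}_0$ and $V\in C^m$ vanishing near $x$. Its range is closed, because it contains a closed subspace of finite codimension. Let $(\phi,a,a')$ annihilate the range. Then
\begin{equation}\label{ann}
\ino\phi\,Lz+a\,z(x)+a'\cdot\nabla z(x)=0
\end{equation}
for all $z=w-V\cdot\nabla u$.

These functions are dense in $W^{2,t}(\om)$. Indeed, near $\pa\om$ any $z\in W^{2,t}$ equals $(z\nabla u/|\nabla u|^2)\cdot\nabla u$, and the vector field in parentheses can be cut off and approximated in $W^{2,t}$ by smooth ones. Thus \eqref{ann} holds for all $z\in C_c^\infty(\R^N)$. The extension of $\phi$ by zero therefore solves a Schr\"odinger equation with bounded potential in the connected set $\R^N\setminus\{x\}$. Interior regularity and unique continuation give $\phi=0$, and then $a=0$ and $a'=0$. So the map is onto.

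To reach a given $g\in X$ or $g\in C^2_0$, use the direction $(g+w,V)$, where
$$L(w-V\cdot\nabla u)=p(\ga+u)_+^{p-1}g.$$
The values $w(x)$ and $\nabla w(x)$ can be prescribed freely, and $w\in C^{2,r}_0$ by Schauder theory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Consider the three maps
\begin{align*}
\Phi_1(u;h)&=F_h(0,u),&&u\in X\setminus\{0\},\\
\Phi_2(\ga,u;h)&=F_h(\ga,u),&&(\ga,u)\in\mathcal O,\\
\Phi_3(\ga,u,x;h)&=\big(F_h(\ga,u),\,\ga+u(x),\,\nabla u(x)\big),&&\ga<0,\ u\in C^2_0,\ x\in\om_0.
\end{align*}
The maps $\Phi_1$ and $\Phi_3$ are $C^1$ and have index $0$; the target of $\Phi_3$ is $C^2_0\times\R^{N+1}$. The map $\Phi_2$ has index $1$ and is $C^2$ by Lemma \ref{C2}. By Lemma \ref{onto}, zero is a regular value of all three for $h$ outside a meager set. Fix such an $h$.

Every point of $\cS\setminus\{o\}$ either lies in $\mathcal O$ or gives a zero of $\Phi_3$. In the second case the range of $DF_h$ contains $C^2_0$. It is then all of $X$, because $g-D_uF_h[g]\in C^2_0$ for $g\in X$. Thus $DF_h$ is onto at every point of $\cS$. It follows that $\cS$ is a one-dimensional $C^1$ manifold, analytic where $\ga>0$, whose only boundary point is $o$. By the condition on $\Phi_1$, it is transversal to $\{\ga=0\}$.

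The component of $o$ is closed in $\cS$ and homeomorphic to $[0,\infty)$. By Lemma \ref{compact}, $\ga\to-\infty$ along it. The locally injective curve $z(s)$ traces this component up to its first return to $\ga=0$.

Let $p<p_N$, and choose $t\in(p,p_N)$. Its conjugate exponent $t'$ exceeds $N/2$. With $\bar v=\max v>0$ and $\ga<0$ we get
$$\bar v+|\ga|=\|u\|_\infty\le C\|v_+^p\|_{t'}\le CI^{1/t'}\bar v^{\,p/t}.$$
Since $p/t<1$, a bound on $I$ gives a bound on $|\ga|$. Hence $I\to\infty$ along the curve, and $(b)$ is proved.

The zeros of $\Phi_3(\cdot\,;h)$ are isolated. Those with $\ga\ge-M$ form a compact set. Indeed, by Lemma \ref{compact} any sequence of them subconverges to some $(\ga,u,x)$ with $u\not\equiv0$ and $\nabla u(x)=0$. Hopf's lemma gives $x\in\om_0$, and so $\ga=-u(x)<0$. There are therefore finitely many such zeros. At each of them $D\Phi_3[0,0,\dot x]=(0,0,D^2u(x)\dot x)$ is injective in $\dot x$. This proves $(c)$.

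The conclusions of $(a)$ use only two conditions: $DF_h$ is onto at the solutions with $\ga\ge0$, and $D_uF_h$ is invertible at those with $\ga=0$. We have shown that they hold for a dense set of $h$. Suppose that one of them fails for a sequence $h_k\to h$. By Lemma \ref{compact} the corresponding solutions subconverge, and the same condition fails at the limit. So the set of good $h$ is open.
\end{proof}

\section{\bf A domain with unavoidable bifurcation}\label{s6}

\begin{proof}[Proof of Theorem \ref{T4}]
We work with $(\ga,u)$ and drop the normalization $|\om|=1$, which a dilation restores. Write $x=(x',x_N)$. For $\ell\ge1$, let $B_\pm$ be the unit balls centered at $(0,\pm(\ell+1))$. For $0<\eps<\frac12$ put
$$D_\eps=B_+\cup B_-\cup\{|x'|<\eps,\ |x_N|<\ell+1\}.$$
Smoothing the edges of $D_{\eps/2}$ gives a smooth domain $\om$, even in $x_N$, with $D_{\eps/2}\subset\om\subset D_\eps$ and with $\om^+=\om\cap\{x_N>0\}$ connected.

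Consider any curve as in the statement. By Lemma \ref{compact} it has limit points, and each has the form $(0,U)$ with $U$ solving \eqref{LE}.

\smallskip
\noindent{\bf Step 1: a bound independent of $\ell$.}
Let $M$ exceed $\|u\|_\infty$ for all solutions with $\ga\ge0$ on the unit ball. We claim that for small $\eps$, independent of $\ell$, no solution on $\om$ with $\ga\ge0$ has $\|u\|_\infty=M$.

The torsion function of $D_\eps$ is at most $(1-x_1^2)/2$, and $D_\eps$ satisfies an exterior cone condition uniformly in $\eps$ and $\ell$. Also $\ga^{p-1}\le\Lambda_1(\om)\le\Lambda_1(B_+)$. By comparison and the boundary H\"older estimate \cite[Theorem 8.27]{GT}, a solution with $\|u\|_\infty=M$ satisfies
$$u\le C\,{\rm dist}(\cdot,\pa D_\eps)^\beta,$$
with uniform $C,\beta>0$. For small $\eps$ its maximum is therefore attained in $B_+$ or $B_-$, at a fixed distance from the sphere. If the claim failed along a sequence $\eps\to0$, a subsequence of translates would converge to a solution on the unit ball with $\ga\ge0$ and maximum $M$. This is impossible.

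Fix such an $\eps$, with $M^{p-1}\eps^2\le\frac12$. By continuity $\|u\|_\infty<M$ along the curve, so $U\le M$. In the neck $\om_*=\om\cap\{|x_N|<\ell\}$, Poincar\'e's inequality in the variable $x_1$ gives
\begin{equation}\label{neck}
\int_{\om_*}U^2\le\eps^2\ino|\nabla U|^2=\eps^2\ino U^{p+1},\qquad\int_{\om_*}U^{p+1}\le\frac12\ino U^{p+1}.
\end{equation}
Hence $\ino U^{p+1}\le2M^{p+1}|\om\setminus\om_*|\le C$, with $C$ independent of $\ell$.

\smallskip
\noindent{\bf Step 2: $\lm$ is not monotone.}
By H\"older's inequality, $I\le C|\om|^{1/(p+1)}$ at every limit point. On the other hand, $G[1]\le\frac12$ gives $\|u\|_\infty\le\frac12(\ga+\|u\|_\infty)^p$. So $\|U\|_\infty>1$, and the curve contains a point with $\|u\|_\infty=\frac12$. At that point $\ga\ge\frac12$, whence $I\ge2^{-p}|\om|$. For large $\ell$ this exceeds all limit values of $I$. Since $I$ starts from $0$, neither $I$ nor $\lm=I^{1/q}$ is monotone.

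\smallskip
\noindent{\bf Step 3: bifurcation.}
Consider now the curve $z(s)$ of Theorem \ref{T1}. By local uniqueness, $u(s)$ is even in $x_N$ for small $s$. By the local analytic parametrizations it is even for all $s$. Let $\mu(s)$ be the first Dirichlet eigenvalue of $L$ in $\om^+$. It is simple, and $\mu(0)>0$.

Let $(0,U)$ be a limit point, and put $\eta=\min\{1,x_N/\ell\}$. By \eqref{LE} and \eqref{neck},
$$\int_{\om^+}\big(|\nabla(\eta U)|^2-p\,\eta^2U^{p+1}\big)=\int_{\om^+}\big(U^2|\nabla\eta|^2-(p-1)\eta^2U^{p+1}\big)\le\Big(\frac1{\ell^2}-\frac{p-1}2\Big)\int_{\om^+}U^{p+1}.$$
For large $\ell$ this is negative, so $\mu(s)<0$ for some $s$. By odd reflection, the zeros of $\mu$ are degenerate parameters, and so they are isolated. Thus $\mu$ changes from positive to negative at some $s_0$. There the number of negative eigenvalues of $L$ on odd functions changes from $0$ to $1$.

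The Leray--Schauder index of a nondegenerate zero of $F(\ga,\cdot)$ is $(-1)^j$, where $j$ is the number of negative eigenvalues of $L$. The same formula holds in the subspace of even functions, counting only even eigenfunctions. The ratio of these two indices therefore changes sign at $s_0$.

Suppose that $z(s_0)$ is not a bifurcation point. Then near it $\cS$ consists of $z(s_0)$ and the two half-arcs $s<s_0$ and $s>s_0$. Each half-arc is nondegenerate, so it is a graph over an interval on one side of $\ga(s_0)$. By homotopy invariance of the degree, the two half-arcs have equal indices if they lie on opposite sides, and opposite indices if they lie on the same side. This rule holds both in $X$ and in the even subspace. So the ratio cannot change, a contradiction.

Let $s_1\in(0,s_0]$ be the first parameter at which $z(s_1)$ is a bifurcation point. The set $z([0,s_1))$ is open in $\cS$ and has $z(s_1)$ as its only boundary point. Its closure is compact and contains no solution of \eqref{LE}. Every curve as in the statement starts in this set and must leave it, so it passes through $z(s_1)$.
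\end{proof}

\end{document}
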